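\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\des}{\operatorname{des}}

\title{Proper mutations and completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Fomin and S.~Neville proved that the integral congruence class of the unipotent companion of a cyclically ordered quiver is invariant under proper mutations. We derive their theorem from a single completion of the square in a bilinear form.
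\end{abstract}

\maketitle

Few invariants of quiver mutation are known. S.~Fomin and S.~Neville~\cite{FN} found a new source of them by placing the vertices of a quiver on a circle and allowing only the \emph{proper} mutations, those that respect this placement. Tearing the circle turns the quiver into a triangular matrix, its \emph{unipotent companion}. The main theorem of~\cite{FN} says that the integral congruence class of this matrix is independent of the tear and survives wiggles and proper mutations. It accounts for the invariance of the Alexander polynomial and the Markov invariant, which have since been applied to mutation-acyclic quivers \cite{Neville, AHJL}.

In~\cite{FN}, the theorem is assembled from three matrix computations. Proposition~4.4 treats a change of the tear, and Proposition~4.5 treats a wiggle. For a mutation, Lemma~7.2 verifies case by case a formula for the entries of the new companion, and this formula is then recognized as a matrix product. A second route is sketched in \cite[Theorem~19.1]{FN}. It writes a proper mutation as a word in the generators of a signed braid group, whose action has to be followed letter by letter.

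The proof given here rests on one identity. View the companion as a bilinear form, and complete the square at a vertex~$k$. The variables attached to~$k$ are then confined to one product of two linear forms, and \emph{the correction term consists of the arrows that mutation creates}. Taking the first factor as a new variable, with a minus sign, reverses the arrows at~$k$. With a plus sign, the same step moves the tear. No case analysis, matrix multiplication, or induction is needed, and no outside result is used.

The change of variables is not new. It is the one in~\cite{FN}, and it appears earlier for exchange matrices in \cite[Lemma~3.2]{BFZ} and for quasi-Cartan companions in~\cite{BGZ}; see also \cite[Section~4]{Neville}. Regarding unipotent matrices as Gram matrices of one form in varying bases is standard in the theory of exceptional collections \cite{BP, Bondal}. Related invariants have been obtained categorically by R.~Casals~\cite{Casals}. The contribution of this note is to replace the verifications by the factorization~\eqref{eq:square}, an instance of Lagrange's classical method.

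\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} contains the entire proof of the main theorem (Theorem~\ref{th:main}). To get invariants of quivers that carry no ordering, one also needs the uniqueness of a totally proper cyclic ordering. For completeness, Section~\ref{sec:unique} gives a short proof of that result.

\section{Preliminaries on cyclically ordered quivers}
\label{sec:prelim}

The terminology follows~\cite{FN}.

\begin{definition}
A \emph{quiver} $Q$ is a finite directed multigraph with no loops and no oriented $2$-cycles. Let $V$ be its vertex set, and let $n=|V|$. We write $b_{ij}=-b_{ji}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$, and set
\[
\In(k)=\{i : b_{ik}>0\},\qquad \Out(k)=\{j : b_{kj}>0\}.
\]
Vertices $i$ and $j$ are \emph{adjacent} if $b_{ij}\ne0$. The \emph{mutation} $\mu_k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at~$k$, and cancels oriented $2$-cycles. The last step has no effect on the numbers~$b_{ij}$.
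\end{definition}

\begin{definition}
A \emph{cyclic shift} of a linear ordering of~$V$ moves the last vertex to the front. A \emph{cyclic ordering} $\sigma$ is a linear ordering taken up to cyclic shifts. We draw it clockwise on a circle, and say that its representatives are obtained by \emph{tearing} the circle. The pair $(Q,\sigma)$ is a \emph{cyclically ordered quiver (COQ)}. A \emph{wiggle} swaps two vertices that are consecutive in~$\sigma$ and not adjacent in~$Q$.
\end{definition}

\begin{definition}
\label{def:proper}
A vertex $k$ of a COQ is \emph{proper} if $i,k,j$ appear in clockwise order for every path $i\to k\to j$. The \emph{proper mutation} at such a vertex replaces $Q$ by $\mu_k(Q)$ and slides $k$ clockwise, so that it passes each vertex of $\Out(k)$ once and passes no vertex of $\In(k)$. (Both sets refer to~$Q$.) The permitted final positions of~$k$ are separated only by vertices not adjacent to~$k$, so they differ by wiggles.
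\end{definition}

\begin{definition}
Let $\tau$ be a linear ordering of~$V$. The \emph{unipotent companion} of $(Q,\tau)$ is the upper-triangular matrix~$U$, with rows and columns ordered by~$\tau$, given by $u_{ii}=1$ and $u_{ij}=-b_{ij}$ for $i<j$. Its \emph{integral congruence class} is $\{GUG^T : G\in\GL(n,\ZZ)\}$.
\end{definition}

\section{Congruence classes and bilinear forms}
\label{sec:main}

\begin{theorem}[{\cite[Proposition~4.4 and Theorem~7.1]{FN}}]
\label{th:main}
All ways of tearing a COQ give integrally congruent unipotent companions. Their common congruence class is unchanged by wiggles and by proper mutations.
\end{theorem}

We will work with the bilinear form
\begin{equation}
\label{eq:form}
\chi_{Q,\tau}=x^TUy=\sum_i x_iy_i-\sum_{i<j}b_{ij}\,x_iy_j
\end{equation}
in variables $x_i$ and $y_i$ indexed by~$V$. Call two forms \emph{equivalent} if they are related by a linear substitution, invertible over~$\ZZ$, applied to both $x$ and~$y$. This is the same as integral congruence of their matrices, in whichever order the vertices are listed.

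\begin{lemma}
\label{lem:square}
Let $Q$ be a quiver with a linear ordering~$\tau$, denoted~$<$. Fix any vertex~$k$ and a sign $\varepsilon=\pm1$. Let $\tau'$ be obtained from $\tau$ by moving $k$ to the front. Let $Q'$ be the quiver with
\begin{equation}
\label{eq:new}
b'_{kj}=\varepsilon\, b_{kj}\quad(j\ne k),
\qquad\qquad
b'_{ij}=b_{ij}+b_{ik}b_{kj}\quad(i<k<j),
\end{equation}
and with the same arrows as $Q$ between all other pairs of vertices. Then $\chi_{Q,\tau}$ is equivalent to $\chi_{Q',\tau'}$.
\end{lemma}

\begin{proof}
Put $p(x)=\sum_{i<k}b_{ik}x_i$ and $q(y)=\sum_{j>k}b_{kj}y_j$. Let $\chi^\circ$ be the sum of the terms of~\eqref{eq:form} that involve neither $x_k$ nor~$y_k$. The other terms add up to $x_ky_k-p(x)y_k-x_kq(y)$, so
\begin{equation}
\label{eq:square}
\chi_{Q,\tau}=\bigl(x_k-p(x)\bigr)\bigl(y_k-q(y)\bigr)+\bigl[\chi^\circ-p(x)q(y)\bigr].
\end{equation}
Since $p(x)q(y)=\sum_{i<k<j}b_{ik}b_{kj}\,x_iy_j$, the square bracket is the part of $\chi_{Q',\tau'}$ that does not involve~$k$. The substitution
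\[
x_k\mapsto p(x)+\varepsilon x_k,\qquad y_k\mapsto p(y)+\varepsilon y_k
\]
is invertible over~$\ZZ$ and fixes the bracket. It turns the product in~\eqref{eq:square} into
\[
x_ky_k-\varepsilon x_k\bigl(q(y)-p(y)\bigr)=x_ky_k-\sum_{j\ne k}\varepsilon\, b_{kj}\,x_ky_j\,,
\]
which is the rest of $\chi_{Q',\tau'}$.
\end{proof}

To apply the lemma to a mutation, we tear the circle as in~\cite{FN}.

\begin{observation}
\label{ob:tear}
A vertex $k$ is proper exactly when, walking clockwise from~$k$, we meet all of $\Out(k)$ before any of $\In(k)$. For such~$k$, tear the circle right after the last vertex of $\Out(k)$ on this walk, or right after $k$ if $\Out(k)$ is empty. In the resulting linear ordering,
\begin{equation}
\label{eq:adapted}
\In(k)<k<\Out(k).
\end{equation}
Moving $k$ to the front slides it clockwise past the vertices that follow it. Hence this move produces the cyclic ordering prescribed by Definition~\ref{def:proper}.
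\end{observation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Cyclic shifts.} In Lemma~\ref{lem:square}, let $k$ be the last vertex and let $\varepsilon=1$. Then $Q'=Q$, and $\tau'$ is the cyclic shift of~$\tau$. So we may tear wherever we like.

\emph{Wiggles.} Tear so that the swapped vertices $i,j$ are consecutive in~$\tau$. As $b_{ij}=0$, the swap does not change~\eqref{eq:form}.

\emph{Proper mutations.} Tear as in Observation~\ref{ob:tear}, and let $\varepsilon=-1$. By~\eqref{eq:adapted}, the number of paths $i\to k\to j$ is $b_{ik}b_{kj}$ if $i<k<j$, and is zero otherwise. Thus \eqref{eq:new} says that $Q'=\mu_k(Q)$, and $\tau'$ represents the mutated cyclic ordering.
\end{proof}

\begin{example}
Let $Q$ have $a$ arrows $1\to2$, $b$ arrows $2\to3$, and $c$ arrows $3\to1$, with $1<2<3$. For $k=2$, formula~\eqref{eq:square} reads
\[
\chi_{Q,\tau}=(x_2-ax_1)(y_2-by_3)+\bigl[x_1y_1+x_3y_3-(ab-c)\,x_1y_3\bigr].
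\]
The mutated multiplicity $ab-c$ is already visible. The substitution $x_2\mapsto ax_1-x_2$, $y_2\mapsto ay_1-y_2$ turns the product into $x_2y_2-a\,x_2y_1+b\,x_2y_3$. The result is the form of $\mu_2(Q)$ for the ordering $2<1<3$.
\end{example}

\begin{corollary}[\cite{FN}]
\label{cor:invariants}
The following are independent of the tear, and are invariant under wiggles and proper mutations: the $\GL(n,\ZZ)$ conjugacy class of the cosquare $U^{-T}U$; the Alexander polynomial $\det(tU-U^T)$; and, for each~$r$, the Alexander lattice, i.e., the $\ZZ$-span of the $r\times r$ minors of $tU-U^T$.
\end{corollary}

\begin{proof}
Replacing $U$ by $GUG^T$ replaces the cosquare by $G^{-T}(U^{-T}U)G^T$, and replaces $tU-U^T$ by $G(tU-U^T)G^T$. Now use $\det G=\pm1$ and the Cauchy--Binet formula.
\end{proof}

\begin{remark}
The argument also applies to an integer matrix $(b_{ij})$ that is only skew-symmetrizable, so that $d_ib_{ij}=-d_jb_{ji}$ for some positive integers~$d_i$. Use the form $\sum_i d_ix_iy_i-\sum_{i<j}d_ib_{ij}x_iy_j$, and put $p(x)=-\sum_{i<k}b_{ki}x_i$. Both products in~\eqref{eq:square} acquire the factor~$d_k$. Since $d_k\,p(x)q(y)=\sum_{i<k<j}d_ib_{ik}b_{kj}\,x_iy_j$, the same substitution again yields~\eqref{eq:new}.
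\end{remark}

\section{Totally proper COQs: uniqueness}
\label{sec:unique}

\begin{definition}
A COQ, or its cyclic ordering, is \emph{totally proper} if in every COQ reachable from it by wiggles and proper mutations, each vertex can be made proper by wiggles.
\end{definition}

\begin{theorem}[{\cite[Theorem~14.3]{FN}}]
\label{th:unique}
Any two totally proper cyclic orderings of a quiver are related by wiggles.
\end{theorem}

Consequently, for quivers that admit a totally proper ordering, Theorem~\ref{th:main} and Corollary~\ref{cor:invariants} give invariants of the ordinary mutation class. To prove Theorem~\ref{th:unique}, we need a test for wiggle equivalence.

\begin{definition}
Let $C=(v_1,\dots,v_m)$ be a sequence of $m\ge2$ distinct vertices, with $v_{m+1}=v_1$. Tear a cyclic ordering~$\sigma$, and count the \emph{descents} of~$C$:
\[
\des_\sigma(C)=\#\{s : v_s>v_{s+1}\}.
\]
This is the number of turns made by visiting $v_1,\dots,v_{m+1}$ clockwise, so it does not depend on the tear. We call $C$ a \emph{cycle} of~$Q$ if $m\ge3$ and each $v_s$ is adjacent to~$v_{s+1}$.
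\end{definition}

The winding number of a cycle in~\cite{FN} equals $\des_\sigma(C)-\#\{s: v_s\leftarrow v_{s+1}\}$. So the next statement is \cite[Theorem~2.14]{FN}, proved there by moving the vertices continuously and analyzing their collisions. It is also a form of a theorem of O.~Pretzel~\cite{Pretzel} on orientations of graphs; cf.~\cite{DMR}. We use the height function argument known from that setting~\cite{Propp}.

\begin{proposition}
\label{pr:descents}
Cyclic orderings $\sigma$ and $\sigma'$ of $Q$ are related by wiggles if and only if $\des_\sigma(C)=\des_{\sigma'}(C)$ for every cycle $C$ of~$Q$.
\end{proposition}

\begin{proof}
For a suitable tear, a wiggle changes no comparison between adjacent vertices. Hence it preserves the descents of every cycle.

Conversely, tear $\sigma$ and $\sigma'$ into $<$ and~$<'$. For adjacent $i$ and~$j$, set $\delta(i,j)=[i>j]-[i>'j]$, where a bracket is $1$ if the inequality holds and $0$ otherwise. The function $\delta$ is antisymmetric and sums to zero along every cycle. Hence $\delta(i,j)=h(j)-h(i)$ for some $h:V\to\ZZ_{\ge0}$. We use induction on $\sum_i h(i)$.

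If $h=0$, then the two orderings agree on adjacent pairs. Sorting $<$ into~$<'$ by swapping consecutive inverted pairs therefore uses only wiggles.

Otherwise, let $k$ be the first vertex under $<$ at which $h$ is maximal. A vertex $j<k$ adjacent to $k$ would satisfy $h(j)-h(k)=1-[k>'j]\ge0$, so there is none. We can thus wiggle $k$ to the front, and then move the tear so that $k$ comes last. This raises $\delta(k,j)$ by~$1$ for each $j$ adjacent to~$k$, and affects no pair that avoids~$k$. So it lowers $h(k)$ by~$1$, and induction applies.
\end{proof}

The idea of shortening a cycle by a mutation is taken from \cite[Section~14]{FN}.

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Suppose the theorem fails. By Proposition~\ref{pr:descents}, some quiver $Q$ has totally proper orderings $\sigma,\sigma'$ and a cycle $C$ with $\des_\sigma(C)\ne\des_{\sigma'}(C)$. Among all such counterexamples, on all quivers, choose one in which the length $m$ of~$C$ is minimal. Then $C$ is chordless, since a chord would split it into shorter cycles $C_1,C_2$ with $\des(C)=\des(C_1)+\des(C_2)-1$ in every ordering.

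Given a vertex~$k$, we may wiggle and tear $\sigma$ and $\sigma'$ so that both satisfy~\eqref{eq:adapted}. This does not affect $\des(C)$. Moving $k$ to the front in both then gives two totally proper orderings of~$\mu_k(Q)$.

We may assume that the arrows along $C$ include a path $i\to k\to j$. Indeed, if they do not, then they alternate in direction, and $C$ contains $l\to i\leftarrow k\to j$. Mutate at~$k$. This vertex precedes $i$ and $j$ both before and after it moves, so the descents of $C$ are unchanged. Since $C$ is chordless, its only arrows that change are those at~$k$. We get a counterexample of the same length that contains $l\to i\to k$.

Reversing $C$ replaces $\des(C)$ by $m-\des(C)$, so we may also assume that $C$ visits $i,k,j$ in this order. By~\eqref{eq:adapted}, we have $i<k<j$ in both orderings. Hence deleting $k$ from $C$ gives a sequence $C'$ with the same two descent numbers as~$C$. If $m=3$, then $C'$ has two terms, and both numbers equal~$1$, a contradiction. If $m\ge4$, then $i$ and $j$ are not adjacent in~$Q$, and they are the only vertices of $C$ adjacent to~$k$. So $\mu_k$ joins $i$ to $j$ and keeps the other arrows along~$C'$. Thus $C'$ is a cycle of $\mu_k(Q)$. Moving $k$ does not affect its descents, which contradicts the minimality of~$m$.
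\end{proof}

\begin{thebibliography}{99}

\bibitem{AHJL}
K.~T.~K.~Armstrong-Williams, E.~Hirst, B.~Jackson, and K.-H.~Lee,
Mutation-acyclicity in rank four is decidable but not semialgebraic, arXiv:2610.36179.

\bibitem{BGZ}
M.~Barot, C.~Geiss, and A.~Zelevinsky,
Cluster algebras of finite type and positive symmetrizable matrices,
\emph{J.~London Math.\ Soc.~(2)} \textbf{73} (2006), 545--564.

\bibitem{BFZ}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky,
Cluster algebras~III: Upper bounds and double Bruhat cells,
\emph{Duke Math.~J.} \textbf{126} (2005), 1--52.

\bibitem{Bondal}
A.~I.~Bondal,
A symplectic groupoid of triangular bilinear forms and the braid group,
\emph{Izv.\ Math.} \textbf{68} (2004), 659--708.

\bibitem{BP}
A.~I.~Bondal and A.~E.~Polishchuk,
Homological properties of associative algebras: the method of helices,
\emph{Russian Acad.\ Sci.\ Izv.\ Math.} \textbf{42} (1994), 219--260.

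\bibitem{Casals}
R.~Casals,
Monodromy of plane curve singularities and quiver mutation, arXiv:2608.12484.

\bibitem{DMR}
M.~Develin, M.~Macauley, and V.~Reiner,
Toric partial orders,
\emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{368} (2016), 2263--2287.

\bibitem{FN}
S.~Fomin and S.~Neville,
Cyclically ordered quivers, arXiv:2406.03604, version of May~15, 2026.

\bibitem{Neville}
S.~Neville,
Mutation-acyclic quivers are totally proper, arXiv:2409.17832.

\bibitem{Pretzel}
O.~Pretzel,
On reorienting graphs by pushing down maximal vertices,
\emph{Order} \textbf{3} (1986), 135--153.

\bibitem{Propp}
J.~Propp,
Lattice structure for orientations of graphs, arXiv:math/0209005.

\end{thebibliography}

\end{document}
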